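\documentclass[aps,pre,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Thermodynamics of Anharmonically Coupled Identical Oscillators for a Large Number of Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The canonical partition function of $N$ identical particles in a parabolic well, known for harmonic two-body forces, is calculated in the presence of an additional smooth anharmonic pair potential. This potential scales with $N$ like the harmonic one, and may contain a repulsive part of finite strength and a weak attractive part. The result is the Hartree approximation multiplied by a center-of-mass factor, a Fredholm determinant and an explicit crossover function. Its relative error is proved to vanish as a power of $N$, for fermions and for bosons, uniformly through the Bose-Einstein transition. The limiting distribution of the number of condensed bosons in the anharmonically interacting gas is also obtained.
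\end{abstract}

\maketitle

\section{Introduction}

The calculation by Brosens, Devreese and Lemmens \cite{BDL} of the partition function of harmonically interacting identical particles in a parabolic well is extended here to interactions which are not harmonic. These authors found that the partition function is that of an ideal gas with a shifted frequency, times a center-of-mass correction. Their model has since been treated in a magnetic field \cite{Foulon}, by counting states \cite{Armstrong} and for discretized paths \cite{Chin}. All these solutions require a quadratic Hamiltonian. For other pair potentials the model supplies a variational upper bound on the free energy \cite{Tempere}, with no estimate of the error.

At the temperatures where quantum statistics sets in, the harmonic model is a special case of the semiclassical mean-field limit. The leading term of the free energy in this limit has been derived for bosons \cite{BNT,DS} and for fermions \cite{LMT}. The closest and most precise earlier result known to us is that of Deuchert and Seiringer \cite{DS}. They consider bosons with a nonnegative, integrable potential which has a nonnegative Fourier transform and less curvature than the well. They prove that Hartree theory gives $\ln Z_N$ up to $O(N^{1/3})$, so that $Z_N$ is determined up to a factor $\exp(CN^{1/3})$. Finer results, including the statistics of the condensate, exist for the homogeneous mean-field gas in the grand canonical ensemble \cite{DNN,DNR}, where the mean field is constant in space. In a trap at fixed $N$, the limit law of the condensate is known for the ideal gas, both below the transition \cite{Politzer,CD} and in the critical region \cite{TKK}.

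In the present paper the error in $\ln Z_N$ is reduced from $O(N^{1/3})$ to $O(N^{-\theta})$ with $\theta>0$, at temperatures of the order of the degeneracy temperature. The partition function itself is thus found asymptotically, with its prefactor. The main result, Eq.~(\ref{main}), holds for both statistics. It covers the interactions of Refs.~\cite{BDL} and \cite{DS}, their combination, and small smooth perturbations of either sign. The determinant in it is the quantum counterpart of the one found by Laplace's method for classical mean-field systems \cite{BAB}. A second result, Eq.~(\ref{law}), gives the distribution of the number of condensed particles.

Section II reduces the problem to an average in an ideal reference gas, which is analyzed in Sec.~III with a generating function. The partition function is assembled in Sec.~IV. Section V deals with the condensation of bosons, and Sec.~VI with the scope of the results.

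\section{Anharmonically interacting identical particles in a parabolic well}

We consider $N$ bosons ($\xi=1$) or spin-polarized fermions ($\xi=-1$) of unit mass in 3D, with potential energy
\begin{equation}
\frac{\Omega^2}{2}\sum_j r_j^2-\frac{\omega^2}{2}\sum_{j<l}(r_j-r_l)^2+N^{-2/3}\sum_{j<l}v\!\left(\frac{r_j-r_l}{N^{1/6}}\right)
\end{equation}
in atomic units. For $v=0$ this is the model of Ref.~\cite{BDL}. The frequencies $\Omega>0$ and $w=\sqrt{\Omega^2-N\omega^2}>0$ are kept fixed, and $\omega^2$ may be negative. The gas becomes degenerate at $k_BT\sim N^{1/3}$, where its radius is of order $N^{1/6}$. We therefore put $r=N^{1/6}x$, $\beta=N^{1/3}/k_BT$ and $\hbar=N^{-1/3}$. Then $Z_N=\Tr e^{-\beta H}$ on the (anti)symmetric subspace, with
\begin{equation}
H=\sum_j\left(-\frac{\hbar^2}{2}\Delta_j+\frac{\Omega^2}{2}x_j^2\right)+\frac1N\sum_{j<l}\left[v(x_j-x_l)-\frac{\Omega^2-w^2}{2}(x_j-x_l)^2\right].
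\end{equation}
The two interactions are seen to scale in the same way.

Let $v(x)=\int\cos(k\cdot x)\,dm(k)$, where $m=m_+-m_-$ is an even signed measure with positive and negative parts $m_\pm$. We write $[m]=\int(1+k^2)\,d|m|$ and denote the Hessian of $v$ by $v''$. The assumptions are
\begin{equation}
[m]\le M,\qquad w^2+v''(x)\ge\kappa^2>0,\qquad 0<\beta_1\le\beta\le\beta_2,\qquad [m_-]\le\varepsilon .
\label{hyp}
\end{equation}
Here $M,\kappa,\beta_1,\beta_2$ are arbitrary, and $\varepsilon>0$ will be chosen small in terms of them and $w$. The second condition extends the stability condition $w>0$ of the harmonic model. An example is $v=ae^{-x^2/2}$ with $0\le a<w^2$, plus a sufficiently small multiple of any real even Schwartz function.

Throughout, $c$, $C$ and the constants in $O(\cdot)$ depend only on $w,\kappa,M,\beta_1,\beta_2$, and $N$ is larger than such a constant. The reduction to an ideal gas takes three steps.

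\subsection{The center of mass}

With $X=N^{-1}\sum_jx_j$, the quadratic part of the potential is $\frac12N\Omega^2X^2+\frac12w^2\sum_j(x_j-X)^2$. Neither $v$ nor the permutations involve $X$. Replacing $\Omega$ by $w$ thus changes only the frequency of one decoupled 3D oscillator, and as in Ref.~\cite{BDL}
\begin{equation}
Z_N=\left(\frac{\sinh\frac12\beta\hbar w}{\sinh\frac12\beta\hbar\Omega}\right)^{3}Z_N\big|_{\Omega=w}.
\label{cm}
\end{equation}
It remains to treat $\Omega=w$.

\subsection{The self-consistent field}

For a potential $U$, let $e_0<e_1\le\cdots$ be the eigenvalues of $h=-\frac12\hbar^2\Delta+U$, with real eigenfunctions $\varphi_j$. Define
\begin{equation}
n_j=\frac1{e^{\beta(e_j-\mu)}-\xi},\qquad \sum_jn_j=N,\qquad \gamma=\sum_jn_j|\varphi_j\rangle\langle\varphi_j|,\qquad \rho=\frac1N\sum_jn_j\varphi_j^2 ,
\label{ideal}
\end{equation}
where the second equation fixes $\mu$. The Hartree equation and the Hartree free energy are
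\begin{equation}
U=\frac{w^2}2x^2+v*\rho,\qquad
F_H=\mu N+\frac\xi\beta\sum_j\ln\left(1-\xi e^{-\beta(e_j-\mu)}\right)-\frac N2\int\rho\,(v*\rho).
\label{hartree}
\end{equation}

A solution exists. Indeed $|v*\rho|\le M$, so at fixed $N$ the map $\rho\mapsto U\mapsto\rho$ sends all probability measures into a convex, weakly compact set $\{\int x^2d\rho\le\text{const}\}$. Weak convergence of $\rho$ gives bounded pointwise convergence of $v*\rho$. This implies norm convergence of the compact resolvent of $h$ and, since the $e_j$ stay within $M$ of the oscillator levels, trace-norm convergence of $\gamma$. The Schauder-Tychonoff theorem therefore applies. Any solution may be used below. For $m_-=0$ the Hartree functional is convex, and $F_H$ is its minimum, the quantity used in Ref.~\cite{DS}.

The density fluctuations are described by
\begin{equation}
\Phi(f)=\frac1{\sqrt N}\sum_{j=1}^N\left(f(x_j)-\int f\rho\right),\qquad u_k(x)=\cos k\cdot x+\sin k\cdot x-\text{const}.
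\end{equation}
We write $f_{ij}=\langle\varphi_i|f|\varphi_j\rangle$. The constant does not affect $\Phi(u_k)$ and is fixed by $(u_k)_{00}=0$. For a measure $m'$ put
\begin{equation}
Q[m']=\frac12\int\Phi(u_k)^2\,dm'(k),\qquad Q_\pm=Q[m_\pm],\qquad W=Q_+-Q_-,\qquad Q=Q_++Q_- .
\end{equation}
Since $m$ is even, $\int(\cos k\cdot x+\sin k\cdot x)(\cos k\cdot y+\sin k\cdot y)\,dm=v(x-y)$. Expanding the square gives
$H=H_0+W-\frac N2\int\rho\,(v*\rho)-\frac12v(0)$, with $H_0=\sum_jh_j$.

Let $p_N$ be the probability that the grand canonical ideal gas (\ref{ideal}) contains exactly $N$ particles. It equals $e^{\beta\mu N}\Tr e^{-\beta H_0}$ divided by the grand partition function. Hence, without approximation,
\begin{equation}
Z_N\big|_{\Omega=w}=e^{-\beta F_H+\beta v(0)/2}\;p_N\,\frac{\Tr e^{-\beta(H_0+W)}}{\Tr e^{-\beta H_0}} .
\label{exact}
\end{equation}
Averages in the canonical state of $H_0$ will be denoted by $\langle\cdot\rangle$.

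\subsection{Static fluctuations}

The next step removes the non-commutativity of $H_0$ and $W$. Let $V(x_1,\dots,x_N)$ be real, symmetric, and bounded together with its first two derivatives. Let $E_1\le E_2\le\cdots$ be the eigenvalues of $H_0+V-\frac18\beta^2\hbar^2|\nabla V|^2$, where $\nabla$ acts on all coordinates. Let $s_1\ge s_2\ge\cdots$ be those of $S=e^{-\beta V/2}e^{-\beta H_0}e^{-\beta V/2}$.

For $0\le\tau\le\beta$ put $a=\tau-\beta/2$ and $\psi_\tau=e^{-aV}e^{-\tau H_0}e^{-\beta V/2}\psi$, so that $\psi_0=\psi$ and $\psi_\beta=S\psi$. Because
$\mathrm{Re}\,\nabla(e^{-aV}\bar\psi)\cdot\nabla(e^{aV}\psi)=|\nabla\psi|^2-a^2|\nabla V|^2|\psi|^2$ and $a^2\le\beta^2/4$, one has for $\tau>0$
\begin{equation}
\frac12\frac{d}{d\tau}\|\psi_\tau\|^2=-\Big(\psi_\tau,\big(H_0+V-\tfrac12a^2\hbar^2|\nabla V|^2\big)\psi_\tau\Big)\le-E_1\|\psi_\tau\|^2 .
\end{equation}
Thus $s_1\le e^{-\beta E_1}$. The same calculation applies in the $r$-fold antisymmetric tensor power of the $N$-particle space, where $H_0$, $V$ and $|\nabla V|^2$ become sums over $r$ copies. It gives $s_1\cdots s_r\le e^{-\beta(E_1+\cdots+E_r)}$ for every $r$. Such inequalities for products imply the inequality for sums \cite{Simon}, and therefore
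\begin{equation}
\Tr e^{-\beta(H_0+V)}\le\Tr e^{-\beta H_0}e^{-\beta V}\le\Tr e^{-\beta\left(H_0+V-\frac18\beta^2\hbar^2|\nabla V|^2\right)} .
\label{sandwich}
\end{equation}
The left half is the Golden-Thompson inequality. The argument for the right half combines the exponential weights of Davies \cite{Davies} with Weyl's use of antisymmetric powers. A gradient correction of this type is familiar from Ref.~\cite{TI}, and a different complement to the Golden-Thompson inequality is given in Ref.~\cite{CL}.

Now take $V=W+\delta Q$ with $\delta=2\beta^2\hbar^2M\le1$. Then
\[
\nabla_jV=N^{-1/2}\int\Phi(u_k)\nabla u_k(x_j)\,(dm+\delta\,d|m|).
\]
Since $|\nabla u_k|^2\le2k^2$, the Schwarz inequality gives $|\nabla V|^2\le16MQ$, so that $V-\frac18\beta^2\hbar^2|\nabla V|^2\ge W$. The right half of (\ref{sandwich}) for this $V$ and the left half for $W$ place the ratio of traces in (\ref{exact}) between $\langle e^{-\beta(W+\delta Q)}\rangle$ and $\langle e^{-\beta W}\rangle$. With $\beta Qe^{-\beta W}\le2e^{2\beta Q_-}$ we obtain
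\begin{equation}
0\le\langle e^{-\beta W}\rangle-\frac{\Tr e^{-\beta(H_0+W)}}{\Tr e^{-\beta H_0}}\le C\hbar^2\langle e^{2\beta Q_-}\rangle .
\label{static}
\end{equation}

\section{$N$ identical particles in a convex well}

In this section $U$ is any $C^2$ potential with $\frac12\kappa^2\le U''\le w^2+M+\kappa^2$, and $\rho$ is given by (\ref{ideal}). This class contains the Hartree potential and small perturbations of it. Self-consistency is not used.

\subsection{One-particle estimates}

Put $\varpi=\kappa/\sqrt2$. Since $U-\frac12\varpi^2x^2$ is convex, $\varphi_0$ is $e^{-\varpi x^2/2\hbar}$ times a log-concave function, and consequently
\begin{equation}
(f^2)_{00}-f_{00}^2\le\frac{\hbar}{2\varpi}\left(|\nabla f|^2\right)_{00}
\label{poincare}
\end{equation}
(Theorems 6.1 and 4.1 of Ref.~\cite{BL}). As $(f\varphi_0,(h-e_0)f\varphi_0)=\frac12\hbar^2(|\nabla f|^2)_{00}$, this means $e_1-e_0\ge\hbar\varpi$. Comparison with the two parabolas enclosing $U$ places $e_j-\min U$ between two multiples of $\hbar(1+j)^{1/3}$. Together with the gap this yields
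\begin{equation}
c(j/N)^{1/3}\le e_j-e_0\le C(j/N)^{1/3}.
\label{levels}
\end{equation}
For large $e_0-\mu$ one would have $\sum_jn_j\le CNe^{-\beta(e_0-\mu)}<N$. Moreover $\mu<e_0$ for bosons and $\mu\le e_{2N}$ for fermions. Hence $|\mu-e_0|\le C$, and $n_j\le C(N/j)^{1/3}e^{-c(j/N)^{1/3}}$ for $j\ge1$. With $a_j=n_j(1+n_j)/N+\hbar^4n_j^4$ it follows that
\begin{equation}
n_1\le C/\hbar,\qquad\sum_{j\ge1}a_j\le C,\qquad n_j\ge c\ \text{ and }\ 1+\xi n_j\ge c\quad(1\le j\le N).
\label{occ}
\end{equation}

Real functions will be measured in the norm
\begin{equation}
\|f\|_*^4=\sum_{j\ge1}a_j(f^4)_{jj}+\hbar^{-2}(f^4)_{00}.
\end{equation}
Let $\bar x$ be the mean position in $\varphi_0$. Applying (\ref{poincare}) to the coordinates and then to $|x-\bar x|^2$ gives $(|x-\bar x|^4)_{00}\le C\hbar^2$. Therefore
\begin{equation}
|u_k|\le C(1+|k|)\,b,\qquad b(x)=\min\{1,|x-\bar x|+\hbar^{1/2}\},\qquad\|b\|_*\le C .
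\label{envelope}
\end{equation}

The relevant covariance is that of the grand canonical gas, with the number fluctuation of the lowest level left out:
\begin{equation}
\chi(f,g)=\frac1N\sum_{(i,j)\ne(0,0)}n_i(1+\xi n_j)f_{ij}g_{ij}=\chi'(f,g)+\chi''(f,g).
\label{chi}
\end{equation}
Here $\chi'$ contains the terms with $i,j\ge1$. Put $d_1=\sum_{j\ge1}n_jf_{0j}^2$ and $d=n_0d_1/N$. From (\ref{occ}), $2n_in_j\le n_i^2+n_j^2$, $n_0\le N$ and $(f^2)_{00}\le\hbar\|f\|_*^2$ one finds
\begin{equation}
c\le\chi(1,1)\le C,\qquad\chi'(f,f)+d_1\le C\|f\|_*^2,\qquad\left|\tfrac12\chi''(f,f)-d\right|\le\hbar\|f\|_*^2 .
\label{chibounds}
\end{equation}
In particular $\chi(u_k,u_k)\le C(1+k^2)$. Let $G'$ and $G''$ be independent centered Gaussian processes with covariances $\chi'$ and $\chi''$, and $G=G'+G''$. Note that $G''(1)=0$.

The lowest level will enter through $\nu=n_0/\sqrt N\le\sqrt N$ and the probability density
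\begin{equation}
q(y)=\nu^{-1}e^{y/\nu-1}\quad(y\le\nu),\qquad q(y)=0\quad(y>\nu).
\end{equation}
If $\mathcal N_\sigma$ is a centered Gaussian density with standard deviation $c\le\sigma\le C$, then
\begin{equation}
\frac c{1+\nu}\le\int q\,\mathcal N_\sigma\,dy\le\int(1+|y|)\,q\,\mathcal N_\sigma\,dy\le\frac C{1+\nu}.
\label{qbounds}
\end{equation}
The upper bound uses $\int q=1$ and $q\le1/\nu$. The lower bound comes from the interval $0\le y\le\min(1,\nu)$.

\subsection{The generating function}

Let $\hat N_j$ be the occupation number operator of $\varphi_j$, and $Y=(\hat N_0-n_0)/\sqrt N$. Fix a bounded real $f$ and a real $\lambda$ with
\begin{equation}
f_{00}=0,\qquad\|f\|_*\le\ln N,\qquad|\lambda|\le\ln N .
\label{range}
\end{equation}
Put $g=(t+f)/\sqrt N$, $P=|\varphi_0\rangle\langle\varphi_0|$ and $A=e^{i\lambda P/\sqrt N}e^{ig}-1$. As in Ref.~\cite{BDL}, the constraint on the cycle lengths is lifted by summing over the particle number. For a one-particle operator $K$ the sum is $\exp(\sum_\ell\xi^{\ell-1}\Tr K^\ell/\ell)=\det(1-\xi K)^{-\xi}$. We take $K=e^{-\beta(h-\mu)}(1+A)$, divide by the value at $A=0$, and recover the $N$-particle term by integrating over $t$:
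\begin{gather}
\sqrt N\,p_N\langle e^{i\lambda Y}e^{i\Phi(f)}\rangle=\int_{-\pi\sqrt N}^{\pi\sqrt N}\frac{dt}{2\pi}\,I(t),\label{contour}\\
I(t)=e^{-i\lambda\nu-i\Tr\gamma g}\,(\det J)^{-\xi},\qquad J=1-\xi\gamma^{1/2}A\gamma^{1/2}.\nonumber
\end{gather}
The integral is split at $|t|=L=\ln^2N$. Below, $\|\cdot\|_p$ denotes a Schatten norm.

\emph{Large $t$.} Since $1+A$ is unitary, $A+A^*=-A^*A$. Hence $J^*J=1+\xi B^*B$ with $B=(1+\xi\gamma)^{1/2}A\gamma^{1/2}$. Let $\Pi$ project on the levels $1,\dots,N$. By (\ref{occ}) the singular values of $B$ are at least $c$ times those of $\Pi A\Pi=\Pi(e^{ig}-1)\Pi$, which do not exceed 2. For both statistics this gives $|I(t)|\le\exp(-c\|\Pi A\Pi\|_2^2)$. Furthermore
\[
\|\Pi A\Pi\|_2\ge\sqrt N\,\big|e^{it/\sqrt N}-1\big|-\left(N^{-1}\Tr\Pi f^2\right)^{1/2}\ge\frac2\pi|t|-C\|f\|_* .
\]
Thus $|I(t)|\le e^{-ct^2}$ for $L\le|t|\le\pi\sqrt N$.

\emph{Small $t$, excited levels.} Let $|t|\le L$, $\gamma'=\gamma-n_0P$ and $\Gamma=\gamma'^{1/2}(e^{ig}-1)\gamma'^{1/2}$. H\"older's inequality and the Lieb-Thirring inequality \cite{LT} give
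$\|\Gamma\|_p^p\le\Tr(\gamma'^{1/2}|g|\gamma'^{1/2})^p\le\Tr\gamma'^p|g|^p$. For $p=2$ and $p=4$ this reads
\begin{equation}
\|\Gamma\|_2\le CL,\qquad\|\Gamma\|\le\|\Gamma\|_4\le CL\hbar^{-1}N^{-1/2}=CLN^{-1/6}.
\label{small}
\end{equation}
The cycles of length $\ell\ge3$ therefore contribute $O(\|\Gamma\|\,\|\Gamma\|_2^2)=O(L^3N^{-1/6})$ to $\ln\det(1-\xi\Gamma)$. For the two shortest cycles, Taylor expansion of $e^{ig}$ gives
\[
\Tr\Gamma=i\Tr\gamma'g-\tfrac12\Tr\gamma'g^2+O(L^3N^{-1/2}),\qquad
\Tr\Gamma^2=-\Tr\gamma'g\gamma'g+O(L^3N^{-1/2}).
\]
The remainders are bounded by $\Tr\gamma'|g|^3$ and by $(\Tr\gamma'^2g^2\,\Tr\gamma'^2g^4)^{1/2}$. Since $\Tr\gamma'g^2+\xi\Tr\gamma'g\gamma'g=\chi'(t+f,t+f)+d_1/N$,
\begin{equation}
e^{-i\Tr\gamma'g}\det(1-\xi\Gamma)^{-\xi}=\exp\left[-\tfrac12\chi'(t+f,t+f)+O(L^3N^{-1/6})\right].
\label{excited}
\end{equation}

\emph{Small $t$, lowest level.} Taking the Schur complement with respect to $\varphi_0$ gives $\det J=(1-\xi n_0R)\det(1-\xi\Gamma)$. With $s=t+\lambda$,
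\[
1+R=e^{is/\sqrt N}\left\langle\varphi_0\left|\,e^{if/\sqrt N}+\xi\,e^{if/\sqrt N}\gamma'^{1/2}(1-\xi\Gamma)^{-1}\gamma'^{1/2}e^{if/\sqrt N}\,\right|\varphi_0\right\rangle .
\]
The first term of the matrix element is $1+O(\hbar L^2/N)$, because $f_{00}=0$. In the second term $\gamma'^{1/2}\varphi_0=0$, so the vector $\gamma'^{1/2}e^{\pm if/\sqrt N}\varphi_0$ equals $\pm iN^{-1/2}\gamma'^{1/2}f\varphi_0$ up to an error of norm at most $N^{-1}[n_1(f^4)_{00}]^{1/2}\le CL^2/N$. As $\|\gamma'^{1/2}f\varphi_0\|^2=d_1\le CL^2$, Eq.~(\ref{small}) shows that the matrix element is $1-\xi d_1/N+O(L^3N^{-7/6})$. Hence
\[
n_0R=i\nu s-\xi d+O\left(\nu|s|LN^{-1/2}+L^3N^{-1/6}\right).
\]
Since $|1+d-i\nu s|\ge\max(1,\nu|s|)$, for bosons this implies
\begin{equation}
(1-\xi n_0R)^{-\xi}=\frac{1+O(L^3N^{-1/6})}{1+d-i\nu s}.
\label{lowest}
\end{equation}
For fermions $n_0\le1$. Both $1+n_0R$ and $1+d-i\nu s$ are then $1+O(L^3N^{-1/6})$, and (\ref{lowest}) holds as well.

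\emph{The integration.} Using $\Tr\gamma g=\Tr\gamma'g+\nu t$, Eqs.~(\ref{excited}) and (\ref{lowest}) give for $|t|\le L$
\[
I(t)=I_0(t)\left[1+O(L^3N^{-1/6})\right],\qquad I_0(t)=e^{-\frac12\chi'(t+f,t+f)}\frac{e^{-i\nu s}}{1+d-i\nu s}.
\]
Here $\int_{-L}^L|I_0|\,dt\le\int_{-2L}^{2L}ds/\max(1,\nu|s|)\le CL/(1+\nu)$. For $|t|\ge L$ one has $|I_0|\le e^{-ct^2}$ by (\ref{chibounds}). Up to an error $CL^4N^{-1/6}/(1+\nu)$, the integral (\ref{contour}) thus equals
\[
\int_{-\infty}^\infty\frac{dt}{2\pi}\,I_0(t)=\E\left[e^{iG'(f)-i\lambda G(1)}\,q(G(1))\,e^{-d(1-G(1)/\nu)}\right].
\]
This identity is Parseval's formula, since $e^{-i\nu s}/(1+d-i\nu s)=\int q(y)e^{-d(1-y/\nu)}e^{-isy}dy$.

On the support of $q$ the last exponent is nonpositive. Replacing that exponential by $e^{-\chi''(f,f)/2}=\E e^{iG''(f)}$ therefore changes it by at most $\hbar L^2+|G(1)|\,d/\nu$, where $d/\nu=d_1/\sqrt N$. With (\ref{qbounds}) we conclude that, under the conditions (\ref{range}),
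\begin{equation}
\sqrt N\,p_N\langle e^{i\lambda Y}e^{i\Phi(f)}\rangle=\E\left[e^{iG(f)-i\lambda G(1)}q(G(1))\right]+O\!\left(\frac{N^{-1/7}}{1+\nu}\right).
\label{clt}
\end{equation}
The case $f=0$, $\lambda=0$ shows that
\begin{equation}
\frac c{\sqrt N+n_0}\le p_N\le\frac C{\sqrt N+n_0}.
\label{pN}
\end{equation}

\subsection{Exponential moments}

This subsection is needed only if $m_-\neq0$. We first compare the two ensembles. In the grand canonical one the $\hat N_j$ are independent, and (\ref{occ}) gives $|\langle e^{i\alpha\hat N_j}\rangle_{gc}|\le e^{-c\alpha^2}$ for $1\le j\le N$ and $|\alpha|\le\pi$.

Let $\mathcal S$ be a set of levels which omits the level 0 and at least a third of the levels $1,\dots,N$. By Fourier inversion, $\sum_{j\notin\mathcal S}\hat N_j$ takes no value with probability above $C/\sqrt N$. For bosons these probabilities are also at most $1/(1+n_0)$, because $\hat N_0$ is geometrically distributed. By (\ref{pN}) they are at most $Cp_N$ for both statistics. Conditioning on the total number thus gives $\langle F\rangle\le C\langle F\rangle_{gc}$ for every nonnegative function $F$ of the occupations in $\mathcal S$.

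For $f=u_k$ one has
\[
N\langle\Phi(f)^2\rangle=\Big\langle\Big(\sum_{j\ge1}f_{jj}(\hat N_j-n_j)\Big)^2\Big\rangle+\sum_{i\ne j}f_{ij}^2\langle\hat N_i(1+\xi\hat N_j)\rangle .
\]
We apply the comparison to the even and the odd levels separately in the first term, and to each pair $i,j\ge1$ in the second. These contributions are at most $C\sum_{j\ge1}n_j(1+n_j)(f^2)_{jj}\le CN$. In the terms with an index 0 we first use $\hat N_0\le N$, and obtain at most $CN(1+n_1)(f^2)_{00}\le CNk^2$ by (\ref{poincare}). Hence
\begin{equation}
\langle\Phi(u_k)^2\rangle\le C(1+k^2).
\label{variance}
\end{equation}

Next let $\Lambda(s)=\ln[\Tr e^{-\beta H_0+s\Phi(u_k)}/\Tr e^{-\beta H_0}]$ for real $s$. If $|s|(1+k^2)\le c\sqrt N$, the Hartree potential perturbed by $-su_k/\beta\sqrt N$ belongs to the class of this section. The derivative $\Lambda''(s)$ is a Duhamel two-point function, which is bounded by the ordinary variance \cite{DLS}, and hence by (\ref{variance}) for the perturbed potential. Also $\Lambda'(0)^2\le C(1+k^2)$. The right half of (\ref{sandwich}) with $V=-s\Phi(u_k)/\beta$ gives $\langle e^{s\Phi(u_k)}\rangle\le\exp[\Lambda(s)+\frac14\beta\hbar^2k^2s^2]$, so that
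\begin{equation}
\langle e^{s\Phi(u_k)}\rangle\le Ce^{C(1+k^2)s^2}.
\label{laplace}
\end{equation}
For $|s|(1+k^2)>c\sqrt N$ the same bound follows from $|\Phi(u_k)|\le3\sqrt N$.

We average (\ref{laplace}) over a centered Gaussian $s$ of variance $3\beta[m_-]/(1+k^2)$, and apply Jensen's inequality with the probability measure $(1+k^2)\,dm_-/[m_-]$. If $\varepsilon$ is small enough,
\begin{equation}
\langle e^{3\beta Q_-}\rangle\le\sup_k\left\langle\exp\frac{3\beta[m_-]\Phi(u_k)^2}{2(1+k^2)}\right\rangle\le\frac{C}{\sqrt{1-6C\beta\varepsilon}}\le 2C .
\label{moment}
\end{equation}

\section{The partition function}

Let $Q^G[m']$, $Q^G_\pm$ and $W^G$ be defined like $Q[m']$, $Q_\pm$ and $W$, with $G$ in place of $\Phi$. We first evaluate the Gaussian average of $e^{-\beta W^G}$, and then show that it may replace the canonical average of $e^{-\beta W}$.

\subsection{The Gaussian integral}

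Consider the real Hilbert space obtained by completing the bounded functions in the scalar product (\ref{chi}). On this space define
\begin{equation}
\mathcal Tf=\int\chi(u_k,f)\,u_k\,dm(k),\qquad\mathcal D=\det(1+\beta\mathcal T),\qquad\sigma^2=\chi\big(1,(1+\beta\mathcal T)^{-1}1\big).
\label{Dsigma}
\end{equation}
The parts of $\mathcal T$ due to $m_\pm$ are positive operators $\mathcal T_\pm$ with traces at most $C[m_\pm]$. Our last requirement on $\varepsilon$ is $3\beta\Tr\mathcal T_-\le\frac12$. Then $\mathcal D$ and $\sigma$ lie between $c$ and $C$, and this remains true if $m$ is replaced by $-3m_-$.

In an eigenbasis of $\mathcal T$, with eigenvalues $t_a$, one has $W^G=\frac12\sum_at_a\eta_a^2$ with independent standard normal variables $\eta_a$. The weight $e^{-\beta W^G}$ has total mass $\mathcal D^{-1/2}$ and changes the variance of $\eta_a$ into $(1+\beta t_a)^{-1}$. Therefore
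\begin{equation}
\E\left[e^{-\beta W^G-i\lambda G(1)}q(G(1))\right]=\mathcal D^{-1/2}\int e^{-i\lambda y}q(y)\,\mathcal N_\sigma(y)\,dy .
\label{gauss}
\end{equation}
For $\lambda=0$, completing the square gives $\int q\,\mathcal N_\sigma\,dy=\sigma^{-1}\Psi(\nu/\sigma)$, where
\begin{equation}
\Psi(y)=\frac1{2y}\exp\left(\frac1{2y^2}-1\right)\operatorname{erfc}\left(\frac{1/y-y}{\sqrt2}\right).
\label{Psi}
\end{equation}

\subsection{Repulsive and attractive interactions}

Let $m'=\sum_am_a\delta_{k_a}$ be a positive measure of finite support with $[m']\le M$. The Hubbard-Stratonovich field $f=\sum_a\sqrt{\beta m_a}\,\eta_au_{k_a}$, with new standard normal variables $\eta_a$, satisfies
\[
f_{00}=0,\qquad\E_\eta e^{i\Phi(f)}=e^{-\beta Q[m']},\qquad\E_\eta e^{iG(f)}=e^{-\beta Q^G[m']}.
\]
By (\ref{envelope}), $(\E_\eta|f(x)|^p)^{1/p}\le C\sqrt p\,b(x)$. As $\|\cdot\|_*$ is an $L^4$ norm, Minkowski's inequality gives $(\E_\eta\|f\|_*^p)^{1/p}\le C\sqrt p$ for $p\ge4$. Taking $p=\ln N$ shows that $\|f\|_*>\ln N$ has probability less than $1/N$. On that event both expressions compared in (\ref{clt}) are bounded by $C/(1+\nu)$. Averaging (\ref{clt}) over $\eta$ thus yields
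\begin{equation}
\sqrt N\,p_N\langle e^{i\lambda Y}e^{-\beta Q[m']}\rangle-\E\left[e^{-\beta Q^G[m']-i\lambda G(1)}q(G(1))\right]=O\!\left(\frac{N^{-1/7}}{1+\nu}\right).
\label{positive}
\end{equation}
A general positive $m'$ is approximated by cutting it off and rounding $k$ towards zero on a fine grid, which does not increase $[m']$. At fixed $N$, the maps $k\mapsto\Phi(u_k)$ and $k\mapsto G(u_k)$ are bounded and continuous in mean square. Both terms in (\ref{positive}) therefore converge, and the estimate holds for all positive $m'$ with $[m']\le M$.

The attraction is reached by analytic continuation. Let $\Theta(z)$ be $1+\nu$ times the left side of (\ref{positive}) for $m'=m_++zm_-$. Because $Y$ commutes with $H_0$, the operator $e^{-\beta H_0}e^{i\lambda Y}$ is a sum of positive operators multiplied by phases. Hence $|\langle e^{i\lambda Y}F\rangle|\le\langle|F|\rangle$ for any function $F$ of the positions. By (\ref{pN}), (\ref{moment}), and (\ref{gauss}) for $-3m_-$, the function $\Theta$ is analytic and bounded by $C$ in the disk $|z|<3$. On the segment $[0,1]$ it is bounded by $CN^{-1/7}$.

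The two-constants theorem \cite{Ransford} states that a function analytic and bounded by $C_1$ in a domain, with boundary values at most $C_2\le C_1$ on a part of the boundary, is at most $C_2^\alpha C_1^{1-\alpha}$ at a point where that part has harmonic measure $\alpha$. For the disk slit along $[0,1]$ and the point $-1$, the number $\alpha>0$ is an absolute constant. Thus $|\Theta(-1)|\le CN^{-\theta}$ with $\theta=\alpha/7$. For $|\lambda|\le\ln N$ this means
\begin{equation}
\sqrt N\,p_N\langle e^{i\lambda Y}e^{-\beta W}\rangle=\mathcal D^{-1/2}\int e^{-i\lambda y}q(y)\,\mathcal N_\sigma(y)\,dy+O\!\left(\frac{N^{-\theta}}{1+\nu}\right).
\label{general}
\end{equation}

\subsection{The result}

Put $\lambda=0$ in (\ref{general}). By (\ref{qbounds}) the remainder is a relative error $O(N^{-\theta})$, and by (\ref{pN}) one has $c\le\langle e^{-\beta W}\rangle\le C$. In view of (\ref{moment}), Eq.~(\ref{static}) then causes a relative error $O(N^{-2/3})$. Substitution in (\ref{exact}) and (\ref{cm}) completes the proof of the following statement.

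\medskip
\noindent\textbf{Main result.} \emph{There is an absolute constant $\theta>0$, and for given $w,\kappa,M,\beta_1,\beta_2$ there is an $\varepsilon>0$, such that under the conditions (\ref{hyp}), for bosons and for fermions,}
\begin{equation}
\boxed{\;Z_N=\left(\frac{\sinh\frac12\beta\hbar w}{\sinh\frac12\beta\hbar\Omega}\right)^{3}\frac{e^{-\beta F_H+\beta v(0)/2}}{\sigma\sqrt{N\mathcal D}}\;\Psi\!\left(\frac{n_0}{\sigma\sqrt N}\right)\left[1+O(N^{-\theta})\right]\;}
\label{main}
\end{equation}
\emph{as $N\to\infty$, uniformly in $\beta$ and $v$. If $m_-=0$ one may take $\theta=1/7$. The quantities $F_H$, $n_0$, $\mathcal D$ and $\sigma$ are obtained from the one-particle equations (\ref{ideal}), (\ref{hartree}), (\ref{chi}) and (\ref{Dsigma}), and $\Psi$ is the function (\ref{Psi}).}
\medskip

One has $\Psi(y)\to(2\pi)^{-1/2}$ for $y\to0$, and $\Psi(y)\sim1/(ey)$ for $y\to\infty$. The free energy $F=-\beta^{-1}\ln Z_N$ therefore satisfies
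\begin{equation}
\beta(F-F_H)=3\ln\frac\Omega w+\frac12\ln\mathcal D-\frac{\beta v(0)}2+o(1)+
\begin{cases}\frac12\ln(2\pi N\sigma^2),&n_0/\sqrt N\to0,\\[2pt] 1+\ln n_0,&n_0/\sqrt N\to\infty.\end{cases}
\label{free}
\end{equation}
Fermions always belong to the first case.

\section{Bosons and their condensation}

\subsection{The free energy through the transition}

The constants in (\ref{levels}) do not depend on $\beta$. With such constants,
\[
c\,e^{-\beta(e_0-\mu)}N\beta^{-3}\le\sum_{j\ge0}n_j=N,\qquad\sum_{j\ge1}n_j\le CN\beta^{-3}.
\]
Hence $n_0\le1$ for small $\beta$, and $n_0\ge N/2$ for large $\beta$. A fixed interval $[\beta_1,\beta_2]$ can thus be chosen to contain the whole transition. Equation (\ref{main}) covers the normal phase, the condensed phase and the critical region $n_0\sim\sqrt N$, in which $\Psi$ interpolates between the two lines of (\ref{free}).

The potentials of Ref.~\cite{DS} satisfy (\ref{hyp}) with $m_-=0$, because a function with nonnegative Fourier transform and bounded Hessian has $\int k^2dm<\infty$. The remainder $O(N^{1/3})$ of that work is therefore in fact $\frac12\ln N+O(1)$ in the normal phase and $\ln N+O(1)$ in the condensed phase, in units of $1/\beta$. The order $N^{1/3}$ was associated there with the exchange energy. The bound on $d_1$ in (\ref{chibounds}) explains why it does not occur: the large occupation $n_1\sim1/\hbar$ is compensated by the small mean square width, of order $\hbar$, of the condensate.

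\subsection{The number of condensed particles}

Let $\Omega=w$, so that $v$ is the only interaction. Let $r(n)$ be the probability of $\hat N_0=n$ in the interacting Gibbs state, and let $\tilde r(n)=\langle\delta_{\hat N_0,n}e^{-\beta W}\rangle/\langle e^{-\beta W}\rangle$. Both are strictly positive distributions on $\{0,\dots,N\}$. The operator $\hat a=\ln[r(\hat N_0)/\tilde r(\hat N_0)]$ commutes with $H_0$, and $\langle e^{\hat a}e^{-\beta W}\rangle=\langle e^{-\beta W}\rangle$. The Peierls-Bogoliubov inequality, the Golden-Thompson inequality and (\ref{static}) give in turn
\[
\sum_nr(n)\ln\frac{r(n)}{\tilde r(n)}\le\ln\frac{\Tr e^{-\beta(H_0+W)+\hat a}}{\Tr e^{-\beta(H_0+W)}}\le\ln\frac{\Tr e^{-\beta H_0}e^{-\beta W}}{\Tr e^{-\beta(H_0+W)}}\le C\hbar^2 .
\]
By Pinsker's inequality, $\sum_n|r(n)-\tilde r(n)|\le C\hbar$. The characteristic function of $\tilde r$ is the ratio of (\ref{general}) to its value at $\lambda=0$. Changing $y$ into $-y$, we find under the conditions (\ref{hyp}), uniformly for $|\lambda|\le\ln N$,
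\begin{equation}
\sum_nr(n)\,e^{i\lambda(n-n_0)/\sqrt N}=\frac{\int_{-\nu}^\infty e^{i\lambda y}\,e^{-y/\nu-y^2/2\sigma^2}\,dy}{\int_{-\nu}^\infty e^{-y/\nu-y^2/2\sigma^2}\,dy}+O(N^{-\theta}).
\label{law}
\end{equation}

On the scale $\sqrt N$, the number of particles in the Hartree ground state is thus a Gaussian variable with center $n_0-N\sigma^2/n_0$ and variance $N\sigma^2$, conditioned to be positive. If $n_0/\sqrt N\to\infty$, then $(\hat N_0-n_0)/\sigma\sqrt N$ converges in distribution to a standard normal variable. In the critical region the truncation survives in the limit.

For $v=0$ in the condensed phase, $\sigma^2=\chi(1,1)\to\zeta(2)/(\beta w)^3$, which is the known ideal-gas result \cite{Politzer,CD}. The interaction enters (\ref{law}) only through $n_0$ and $\sigma$. For $m_-=0$ one has $\mathcal T\ge0$ and $\sigma^2\le\chi(1,1)$. A repulsion therefore screens the fluctuations of the condensate, compared with those of an ideal gas in the same mean field.

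\section{Discussion and conclusion}

We have used a generating function, together with the two-sided bound (\ref{sandwich}), to calculate the partition function of confined identical particles whose path integral is not Gaussian. For large $N$ the density fluctuations become static, and they become Gaussian except for the occupation of the lowest level. That occupation is kept explicitly and produces the function $\Psi$.

The factor $\mathcal D^{-1/2}$ is the generalization of the center-of-mass correction of Ref.~\cite{BDL}. This can be seen from a formal check, which is not part of the proof. Instead of removing the harmonic interaction by (\ref{cm}), insert it as $v$ in (\ref{hartree}) and (\ref{Dsigma}), with a well of frequency $\Omega$. The mean field is then parabolic with frequency $w$, and $\mathcal T$ has rank three. Its nonzero eigenvalue is $(\Omega^2-w^2)(\hbar/2w)\coth\frac12\beta\hbar w$. Hence $\mathcal D^{-1/2}\to(w/\Omega)^3$, which is the limit of the exact factor in (\ref{cm}). A harmonic force couples only to the three dipole modes, whereas a general force couples to infinitely many density modes.

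The limitations are as follows. Unlike the harmonic solution, Eq.~(\ref{main}) is asymptotic, and the exponent $\theta$ has not been optimized. The harmonic attraction may have any strength, but the anharmonic attraction must be weak, with a threshold $\varepsilon$ that has not been evaluated. The potential $v$ is smooth on the scale of the cloud, so the short-range forces of dilute atomic gases are not covered. Magnetic fields have not been considered. Neither have the limit $\beta\to\infty$ and the one-particle density matrix, both of which are treated in Ref.~\cite{DS}.

Within these conditions, the canonical partition function of anharmonically coupled bosons and fermions has been reduced to a one-particle problem with a vanishing relative error, and the statistics of the condensate has been determined through the transition.

\end{document}
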